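\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{{\it Proof}.\ }{\hfill$\square$\par\medskip}

\newcommand\norm[1]{\|#1\|}
\newcommand\st{\operatorname{st}}
\newcommand\lk{\operatorname{lk}}

\title{Projectivities in Combinatorial Manifolds\\ without Dual Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  By a theorem of Joswig, the reduced group of projectivities of a combinatorial manifold is generated by the
  transpositions which arise from walking around odd faces of codimension~$2$.  We give a short proof directly from the
  definitions.  It uses no dual cell complex, no approximation theorem, and no presentation of a fundamental group.  The
  coloring theorems for simply connected manifolds and for simple polytopes follow.
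\end{abstract}

\section{Introduction}

In~\cite{Joswig} Joswig studies how the vertices of a facet of a simplicial complex are permuted when they are carried
along a closed chain of adjacent facets.  These permutations form the \emph{group of projectivities}, and those which
come from null-homotopic chains form the \emph{reduced} group.  His main result says that, in a combinatorial manifold,
the reduced group is generated by the transpositions obtained from the codimension-$2$-faces which lie in an odd number
of facets (Theorem~\ref{thm:main} below).  In particular, the vertices of a simply connected combinatorial $d$-manifold
can be properly colored with $d+1$ colors if and only if there is no such face.  This consequence had been announced by
Edwards~\cite{Edwards}, and the permutations themselves already occur in the work of Fisk~\cite{Fisk}.

The proofs for arbitrary dimension that we know of follow one plan.  One constructs the dual block complex inside the
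barycentric subdivision, checks that its blocks are cells, pushes a null-homotopy into its $2$-skeleton, and decomposes
the result into moves across single $2$-cells.  This is Joswig's argument, which Izmestiev and
Joswig~\cite[Theorem~3.2.2]{IJ} extend to complexes whose dual blocks need not be cells.  The most concise versions are
those of Planken~\cite[Section~3]{Planken}, for spheres, and Enami~\cite[Section~2]{Enami}, for triangulations without
odd faces.  They quote the last two steps from the theory of cell complexes, where these rest on van Kampen's theorem,
see Hatcher~\cite[Proposition~1.26]{Hatcher}.

We need none of the four steps.  Instead we take a counterexample whose facets have as many vertices in common as
possible, and we contract it in the link of their common face.  The homotopy is left as it is; we only record which
facets it visits at the points of a fine grid.  The four facets at a small square then share one more vertex, and this
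leads to a contradiction.  All that we import from topology is uniform continuity on the unit square and the simple
connectedness of cones and of spheres of dimension at least~$2$.

The ingredients have precedents.  Sweeping a path across a subdivided square is the device from the standard proof of
van Kampen's theorem~\cite[Theorem~1.20]{Hatcher}.  Grids of simplices serve as discrete homotopies in the work of
Barcelo, Kramer, Laubenbacher, and Weaver~\cite{BKLW}.  Studying chains of facets by induction over links is familiar
from the theory of buildings, see Tits~\cite{Tits}.  Our contribution is to combine them into a proof which bypasses the
dual complex.

Section~2 fixes the notation and records a null-homotopy as a matrix of facets.  Section~3 contains the proof of the
theorem, and Section~4 recovers the application to simple polytopes.  We end with remarks on the hypotheses.

\section{Simplicial Complexes}

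Let $\Delta$ be a finite pure simplicial complex of dimension $d\ge1$; in dimension~$0$ all the groups below are
trivial.  Faces are sets of vertices, and a face~$\kappa$ has \emph{codimension} $d+1-\#\kappa$.  The faces of
codimension $0$ and~$1$ are the \emph{facets} and the \emph{ridges}.  The \emph{star} $\st\kappa$ consists of the facets
containing~$\kappa$ together with their faces, and the \emph{link} $\lk\kappa$ consists of the faces of $\st\kappa$
disjoint from~$\kappa$.  In particular, $\st\emptyset=\lk\emptyset=\Delta$.  A point~$x$ of the geometric
realization~$\norm{\Delta}$ has one barycentric coordinate~$x_v$ for each vertex~$v$.  If $x_v>0$, then $v$ is a vertex
of every facet which contains~$x$.

Two facets $\sigma$ and~$\tau$ are \emph{adjacent} if $\sigma\cap\tau$ is a ridge.  In this case the
\emph{perspectivity} $\langle\sigma,\tau\rangle$ is the bijection $\sigma\to\tau$ which fixes $\sigma\cap\tau$
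pointwise.  A \emph{facet path} of length $n\ge0$ is a sequence $g=(\sigma_0,\ldots,\sigma_n)$ of facets, each adjacent
to the next.  Its \emph{projectivity} is
$$\langle g\rangle=\langle\sigma_0,\sigma_1\rangle\cdots\langle\sigma_{n-1},\sigma_n\rangle,$$
where maps are composed from left to right.  We write $g*h$ for concatenation and $g^-$ for the reversed path, so that
$\langle g*h\rangle=\langle g\rangle\langle h\rangle$ and $\langle g^-\rangle=\langle g\rangle^{-1}$.  If
$\sigma_n=\sigma_0$, then $g$ is a \emph{facet loop} based at~$\sigma_0$.

We also view~$g$ as the polygonal path in~$\norm{\Delta}$ through the barycenters of $\sigma_0$, $\sigma_0\cap\sigma_1$,
$\sigma_1$, \ldots,~$\sigma_n$.  The projectivities of all facet loops based at~$\sigma_0$ form the \emph{group of
  projectivities} $\Pi(\Delta,\sigma_0)$.  Those of the null-homotopic ones form the \emph{reduced group of
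  projectivities} $\Pi_0(\Delta,\sigma_0)$.

The \emph{core} of a facet loop~$r$ is the intersection of all its facets.  It is fixed pointwise by~$\langle r\rangle$.
A loop with non-empty core is null-homotopic, because it lies in the star of a vertex, which is a cone.

By a \emph{square} of a matrix we mean the four entries in two consecutive rows and two consecutive columns.

\begin{lem}\label{lem:matrix}
  Let $r=(\sigma_0,\ldots,\sigma_n)$ be a null-homotopic facet loop.  Then, for some $m\ge1$, there is a matrix
  $(\tau_{ij})_{0\le i,j\le m}$ of facets such that
  \begin{enumerate}
  \item the top row is the sequence~$r$, with some terms repeated in place;
  \item all entries on the other three sides equal~$\sigma_0$;
  \item the four facets of each square have a common vertex.
  \end{enumerate}
\end{lem}

\begin{proof}
  Parametrize~$r$ so that $r(t)$ lies in~$\sigma_k$ for $\frac{k}{n+1}\le t\le\frac{k+1}{n+1}$.  Let
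  $H:[0,1]^2\to\norm{\Delta}$ be a null-homotopy: $H(0,t)=r(t)$, and $H$ maps the other three sides to the barycenter
  of~$\sigma_0$.  By uniform continuity there is an $m>n$ such that each barycentric coordinate of~$H$ varies by less
  than~$\frac1{d+1}$ on each cell of the grid of mesh~$\frac1m$.

  Choose a facet~$\tau_{ij}$ which contains the point $H(\frac im,\frac jm)$.  On the three constant sides
  take~$\sigma_0$, and for $i=0$ and $j<m$ take~$\sigma_k$ with $k=\lfloor(n+1)j/m\rfloor$.  As $m>n$, no value of~$k$
  is skipped, and the first two properties hold.

  Each point of~$\norm{\Delta}$ has at most $d+1$ non-zero coordinates, and their sum is~$1$.  So, at a given corner of
  a grid cell, some coordinate~$x_v$ of~$H$ is at least~$\frac1{d+1}$.  Then $x_v$ is positive at all four corners, and
  $v$ belongs to the four facets chosen there.
\end{proof}

\section{Combinatorial Manifolds}

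From now on $\Delta$ is a \emph{combinatorial manifold}: the link of every non-empty face of codimension~$c$ is a sphere
of dimension~$c-1$.  We begin with two standard facts about stars, and we include their proofs to keep the argument
complete.  For the first one compare Bj\"orner~\cite[Proposition~11.7]{Bjorner}; the second one is in~\cite{Joswig}.

\begin{lem}\label{lem:star}
  Any two facets $\sigma$ and~$\tau$ which contain a non-empty face~$\kappa$ are joined by a facet path in~$\st\kappa$.
  If $\Delta$ is connected, this also holds for $\kappa=\emptyset$.
\end{lem}

\begin{proof}
  Use induction on the codimension of~$\kappa$.  If it is at most~$1$, then $\sigma$ and~$\tau$ are equal or adjacent.
  Otherwise $\lk\kappa$ is connected, so it contains an edge path $v_0,\ldots,v_k$ with $v_0\in\sigma$ and $v_k\in\tau$.
  The claim holds for each of the stars $\st(\kappa\cup\{v_i\})$, and consecutive ones share a facet.
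\end{proof}

A \emph{codimension-$2$-face} is always understood to be non-empty.  Its link is an $n$-gon, and the face is called
\emph{even} or \emph{odd} as $n$ is.

\begin{lem}\label{lem:polygon}
  Let $\kappa$ be a codimension-$2$-face of the facet~$\sigma$.  If $\kappa$ is even, then $\Pi(\st\kappa,\sigma)$ is
  trivial.  If $\kappa$ is odd, this group is generated by the transposition of the two vertices
  in~$\sigma\setminus\kappa$.
\end{lem}

\begin{proof}
  The group fixes $\kappa$ pointwise.  List the vertices of~$\lk\kappa$ cyclically as $w_0,w_1,\ldots$, with indices
  modulo~$n$ and $\sigma=\kappa\cup\{w_0,w_1\}$.  A perspectivity in~$\st\kappa$ replaces some~$w_i$ by~$w_{i\pm2}$.
  For even~$n$ this preserves the parity of the index.  For odd~$n$ one full turn takes $w_0$ via
  $w_2,w_4,\ldots$ to $w_{n+1}=w_1$.
\end{proof}

\begin{thm}[Joswig]\label{thm:main}
  The group $\Pi_0(\Delta,\sigma_0)$ is generated by the projectivities $\langle g*l*g^-\rangle$, where $g$ is a facet
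  path from~$\sigma_0$ to a facet~$\sigma$ containing an odd codimension-$2$-face~$\kappa$, and $l$ is a facet loop
  in~$\st\kappa$ whose projectivity generates $\Pi(\st\kappa,\sigma)$.  All these generators are transpositions.
\end{thm}

\begin{proof}
  For each facet~$\tau$ let $N(\tau)$ be the group generated by all $\langle g*l*g^-\rangle$, where $g$ starts at~$\tau$
  and $l$ is any facet loop in the star of any codimension-$2$-face.  By Lemma~\ref{lem:polygon} the non-trivial
  generators of $N(\sigma_0)$ are those in the statement, and they are transpositions.  Each~$l$ has non-empty core and
  so is null-homotopic.  Thus $N(\sigma_0)\subseteq\Pi_0(\Delta,\sigma_0)$.

  Call a facet loop~$r$, based at any facet~$\tau$, \emph{good} if $\langle r\rangle\in N(\tau)$.  We have to show that
  all null-homotopic loops are good.  For a facet path~$a$ from~$\tau$ to~$\tau'$ we have $\langle a\rangle
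  N(\tau')\langle a\rangle^{-1}\subseteq N(\tau)$, since generators go to generators.  Hence, for paths $p$ and~$q$ with
  the same ends, the identity $\langle a*p*b\rangle=\langle a\rangle\langle p*q^-\rangle\langle a\rangle^{-1}\langle
  a*q*b\rangle$ shows:
  \begin{equation}\label{eq:exchange}
    \text{If the loops $a*q*b$ and $p*q^-$ are good, then so is $a*p*b$.}
  \end{equation}

  Suppose that some null-homotopic facet loop~$r$ is not good, and choose it so that its core~$\kappa$ has as many
  vertices as possible.  The codimension of~$\kappa$ is at least~$2$, since otherwise $\langle r\rangle$ is the
  identity.  Moreover, $\kappa$ is not a codimension-$2$-face, since otherwise $r$ is good by definition.  So either
  $\kappa=\emptyset$, or $\lk\kappa$ is a sphere of dimension at least~$2$.  In both cases, deleting~$\kappa$ from the
  facets of~$r$ leaves a facet loop which is null-homotopic in~$\lk\kappa$.  Apply Lemma~\ref{lem:matrix} to this loop
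  in~$\lk\kappa$, and put $\kappa$ back into every entry.  We obtain a matrix of facets of~$\Delta$, with $r$ along the
  top and constant on the other three sides, in which the four facets of each square share a face strictly larger
  than~$\kappa$.

  Join each entry to its right neighbor and to its lower neighbor by a shortest facet path in the star of the
  intersection of the two facets, using Lemma~\ref{lem:star}.  In particular, equal facets are joined by a path of
  length~$0$ and adjacent ones by a single step.  In any square
  $$\begin{array}{ccc}
    \tau_{ij}&\longrightarrow&\tau_{i,j+1}\\
    \big\downarrow&&\big\downarrow\\
    \tau_{i+1,j}&\longrightarrow&\tau_{i+1,j+1}
  \end{array}$$
  let $q$ be the path ``down, then right'' and $p$ the path ``right, then down''.  The core of $p*q^-$ contains the
  intersection of the four entries, so it is strictly larger than~$\kappa$.  Therefore $p*q^-$ is null-homotopic and, by
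  the choice of~$r$, good.

  Every staircase from the top left to the bottom right corner of the matrix now describes a facet loop.  The staircase
  along the left side and the bottom gives a loop of length~$0$, which is good.  The staircase along the top and the
  right side gives~$r$.  We pass from the former to the latter one square at a time, each time replacing $q$ by~$p$.
  By~(\ref{eq:exchange}) the loop~$r$ is good, a contradiction.
\end{proof}

The corollaries in~\cite{Joswig} follow in the same way as there.

\begin{cor}\label{cor:even}
  The group $\Pi_0(\Delta,\sigma_0)$ is a direct product of symmetric groups.  For connected~$\Delta$ it is trivial if
  and only if $\Delta$ has no odd face.
\end{cor}

\begin{proof}
  Regard the generating transpositions as the edges of a graph on~$\sigma_0$.  They generate the product of the
  symmetric groups on its components.  If $\Delta$ is connected, then each odd face contributes an edge, by
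  Lemma~\ref{lem:star}.
\end{proof}

A $d$-dimensional complex is \emph{balanced} if its vertices can be colored with $d+1$ colors so that the ends of each
edge are colored differently.

\begin{cor}\label{cor:balanced}
  A simply connected combinatorial manifold is balanced if and only if it has no odd face.
\end{cor}

\begin{proof}
  In a balanced complex only two colors occur in the link of a codimension-$2$-face, so this face is even.  Conversely,
  if there is no odd face, then $\Pi(\Delta,\sigma_0)=\Pi_0(\Delta,\sigma_0)$ is trivial.  Give the vertices
  of~$\sigma_0$ distinct colors, and carry them to every other facet by a projectivity.  The result does not depend on
  the path.  Two facets containing a vertex~$v$ assign the same color to it, because by Lemma~\ref{lem:star} they are
  joined by a path whose projectivity fixes~$v$.
\end{proof}

\section{Polytopes}

Let $P$ be a simple $d$-polytope.  It is \emph{even} if each $2$-face has an even number of vertices.  Write $\gamma(P)$
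for the least number of colors in a coloring of the facets of~$P$ in which any two facets that meet are colored
differently.  In~\cite{Joswig} the second condition below is treated separately, by means of shellability.  Here it
comes from the same argument as the others.

\begin{thm}[Joswig]
  For a simple $d$-polytope~$P$ the following conditions are equivalent.
  \begin{enumerate}
  \item $P$ is even.
  \item The graph formed by the vertices and edges of~$P$ is bipartite.
  \item The dual polytope~$P^*$ has a balanced boundary complex.
  \item $\gamma(P)=d$.
  \end{enumerate}
\end{thm}

\begin{proof}
  This is clear for segments and polygons, so let $d\ge3$.  Then $\partial P^*$ is a simply connected combinatorial
  manifold of dimension $d-1$, and its odd faces correspond to the $2$-faces of~$P$ with an odd number of vertices.  Two
  facets of~$P$ meet if and only if the corresponding vertices of the simplicial polytope~$P^*$ span an edge.  By
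  Corollary~\ref{cor:balanced}, conditions 1, 3, and~4 are equivalent.  Clearly 2 implies~1.

  Finally, let $P$ be even, and now call a facet loop in $\partial P^*$ good if it has even length.  Then
  (\ref{eq:exchange}) holds.  A loop whose core has codimension at most~$2$ is a closed walk in an even cycle, so it is
  good.  The minimal counterexample argument in the proof of Theorem~\ref{thm:main} uses nothing else about good loops.
  Hence all facet loops in~$\partial P^*$ have even length, and these are the closed walks in the graph of~$P$.
\end{proof}

\section{Concluding Remarks}

Apart from Lemma~\ref{lem:polygon}, the proof of Theorem~\ref{thm:main} uses two properties of the links of non-empty
faces: they are connected in codimension at least~$2$, and simply connected in codimension at least~$3$.
Lemma~\ref{lem:polygon} extends to this setting if a codimension-$2$-face is called odd when its link is not bipartite.
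Indeed, perspectivities respect a bipartition, while in a non-bipartite link one can walk to an odd cycle, around it,
and back.  So the proof covers all finite pure complexes with these two properties, among them the combinatorial
manifolds with boundary; compare~\cite[Theorem~3.2.2]{IJ}.

The second property cannot be omitted.  The suspension of the $7$-vertex torus is simply connected and has the first
property, and the link of each edge is a quadrangle or a hexagon.  Its graph contains~$K_7$, so it is not balanced.  The
coloring procedure of Corollary~\ref{cor:balanced} then shows that $\Pi_0=\Pi$ is non-trivial, although there is no odd
face.

The proof also tells which generators are missing in such a case.  Assume only the first property, and in the definition
of~$N(\tau)$ let $l$ range over the facet loops in the stars of all non-empty faces of codimension at least~$2$ whose
links are not simply connected.  The core of a counterexample is then empty or has a simply connected link of positive
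dimension, and the same argument gives $\Pi_0(\Delta,\sigma_0)=N(\sigma_0)$.

\end{document}
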